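\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=$(\roman*)$}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\W}{\mathcal W}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\fpl}{(-\Delta)_p^s\,}

\title[Critical groups of mountain pass solutions]{Critical groups of mountain pass solutions\\ for the local and fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for $\fpl$ in a bounded open set, with $p>1$, $s\in(0,1]$ and a Carath\'eodory reaction of at most critical growth. The case $s=1$ is the $p$-Laplacian. We show that every isolated solution of mountain pass type has the critical groups of a nondegenerate saddle of index one, as in Hofer's theorem for smooth semilinear equations. As a consequence, a classical coercive problem has four nontrivial solutions, where three were known.
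\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec1}

\noindent
A standard way to find a new solution of a variational problem is to show that the known ones cannot account for the topology of the sublevels of the energy. This requires local information at each of them. Let $J$ be a $C^1$ functional on a Banach space, $u_0$ an isolated critical point at level $c$, and $\G$ either $\Z$ or a field. The information is stored in the \emph{critical groups}
\[C_k(J,u_0)=H_k\big(\{J\le c\},\{J\le c\}\setminus\{u_0\}\big),\]
where $H_k$ is singular homology with coefficients in $\G$. At a local minimizer they equal $\delta_{k,0}\G$. The next case is that of a point of \emph{mountain pass type}, meaning that $U\cap\{J<c\}$ is nonempty and not path connected for every sufficiently small open neighborhood $U$ of $u_0$. The mountain pass theorem produces such a point whenever the critical points at the minimax level are isolated \cite{H3}. One then has $C_1(J,u_0)\neq0$, and the problem is to decide whether
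\begin{equation}\label{hof}
C_k(J,u_0)\cong\delta_{k,1}\G\qquad\text{for all }k\ge0.
\end{equation}
For general functionals this is false: the monkey saddle ${\rm Re}\,(x+iy)^3$ has $C_1\cong\G^2$.

\smallskip\noindent
For the equation $-\Delta u=f(x,u)$ with $f$ of class $C^1$, Hofer \cite{H1,H2} proved that the local degree at such a point is $-1$, and his argument yields \eqref{hof} (see \cite[Chapter II]{C}). Many semilinear multiplicity theorems rest on this fact. The proof combines the Gromoll--Meyer splitting lemma with the simplicity of the first eigenvalue of the linearized operator, so it depends on second derivatives. See \cite{LLL} for an extension of the splitting lemma suited to jumping reactions.

\smallskip\noindent
For the $p$-Laplacian this route is obstructed. The energy is not $C^2$ if $p<2$, its second derivative is not Fredholm if $p>2$, and the linearized operator loses uniform ellipticity where $\nabla u_0=0$. For differentiable reactions, critical groups have been estimated through Morse indices for nondegenerate operators such as $-\Delta_p-\Delta$ \cite{CV,CDV}, and for $-\Delta_p$ itself under restrictions on the exponent, the reaction or the solution \cite{CDV,CDS}. Dancer and Perera \cite{DP} obtained \eqref{hof} at $u_0=0$ for the homogeneous functional of the Fu\v c\'{\i}k spectrum, below the first nontrivial curve. For a general mountain pass solution, as far as we know, \eqref{hof} has remained open. The same holds for the fractional $p$-Laplacian, whose Morse theory relies mainly on computations at zero and at infinity \cite{ILPS,ISV}.

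\smallskip\noindent
The gap shows in the number of solutions. A coercive problem whose slope at the origin lies between two higher eigenvalues has four nontrivial solutions in the smooth semilinear case \cite{H1,DD}. Without symmetry, the corresponding theorems give three for the $p$-Laplacian \cite{CP,PP} and for the fractional $p$-Laplacian \cite{IMS,FI}.

\smallskip\noindent
Here we prove \eqref{hof} for both operators. Let $\Omega\subset\R^N$ be a bounded open set, $p>1$ and $s\in(0,1]$. Let $\W=W^{s,p}_0(\Omega)$ be the completion of $C^\infty_c(\Omega)$ for the norm
\[\|u\|^p=\iint_{\R^{2N}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy\quad(s<1),\qquad \|u\|^p=\int_\Omega|\nabla u|^p\,dx\quad(s=1).\]
This space is uniformly convex and compactly embedded in $L^p(\Omega)$. The operator $A=\fpl$ is the derivative of $E(u)=\|u\|^p/p$. Our problem is
\begin{equation}\label{dir}
\fpl u=f(x,u)\ \text{ in }\Omega,\qquad u\in\W,
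\end{equation}
where $f$ is a Carath\'eodory function such that
\begin{equation}\label{gro}
|f(x,t)|\le c_0(1+|t|^{q-1}),\qquad p<q<\infty,\quad q(N-ps)\le Np.
\end{equation}
Then $\W\hookrightarrow L^q(\Omega)$, and the weak solutions of \eqref{dir} are the critical points of
\[J(u)=E(u)-\int_\Omega F(x,u)\,dx,\qquad F(x,t)=\int_0^tf(x,\tau)\,d\tau.\]

\begin{theorem}\label{main}
Let $p>1$, $s\in(0,1]$, let $\Omega\subset\R^N$ be bounded and open, and let $f$ be a Carath\'eodory function satisfying \eqref{gro}. For an isolated critical point $u_0$ of $J$, the following conditions are equivalent:
\begin{enumerate}
\item\label{m1} $u_0$ is of mountain pass type;
\item\label{m2} $C_1(J,u_0)\ne0$;
\item\label{m3} $C_k(J,u_0)\cong\delta_{k,1}\G$ for all $k\ge0$.
\end{enumerate}
\end{theorem}

\noindent
A few remarks are in order.
\begin{itemize}[leftmargin=2em]
\item[$(a)$] \emph{Assumptions.} We require no differentiability, Lipschitz or sign condition on $f$, and no regularity of $\partial\Omega$. In this generality the result seems to be new even for the Laplacian. For subcritical $q$, the Poincar\'e--Hopf formula of \cite{CD} turns \ref{m3} into Hofer's original statement that the local degree of $J'$ is $-1$.
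\item[$(b)$] \emph{Method of proof.} We use the device by which Iannizzotto, Mosconi and Squassina \cite{IMS}, following \cite{BIU}, compared Sobolev and H\"older minimizers. When $J$ is minimized under a control on a \emph{Lebesgue} distance from a given center, the Euler--Lagrange equation keeps the operator $\fpl$ and gains a monotone term of order zero. Two such equations can be subtracted and tested with an increasing function of the difference. In \cite{IMS} the center is $u_0$ and the outcome is a uniform estimate. We let the center vary, and obtain a descent scheme which preserves the pointwise order. Order then replaces the simplicity of the first eigenvalue: an orbit that leaves $u_0$ both upwards and downwards would connect the two sides of the pass.
\item[$(c)$] \emph{Other borrowed ideas.} The scheme is a variant of the implicit Euler method for gradient flows. Order preserving descent maps appear in \cite{H1,BL}. The study of one-sided instability by a positive forcing comes from the theory of monotone maps (see \cite{DH}), and paths built from positive and negative parts are used in \cite{CFG}.
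\item[$(d)$] \emph{Applications.} Section \ref{sec4} supplies the missing fourth solution. For instance, let $f(x,t)=\lambda|t|^{p-2}t-h(x,t)$ satisfy \eqref{gro}, where $h(x,t)t/|t|^p$ is nonnegative and tends, uniformly in $x$, to $0$ as $t\to0$ and to $\infty$ as $|t|\to\infty$. If $\Omega$ is connected, then for \emph{every} $\lambda$ above the second eigenvalue \eqref{dir} has a positive, a negative and two sign-changing solutions. The count is optimal, since $-u''=\lambda u-u^3$ on an interval has exactly four nontrivial solutions for $\lambda_2<\lambda\le\lambda_3$.
\end{itemize}

\smallskip\noindent
{\bf Notation.} For $t\in\R$ and $\gamma,M>0$ we write $t^\gamma=|t|^\gamma{\rm sign}\,t$, $t^\pm=\max\{\pm t,0\}$ and $[t]_M=(t\wedge M)\vee(-M)$, where $\vee,\wedge$ stand for maximum and minimum. The norms of $L^r(\Omega)$ and $\W^*$ are $\|\cdot\|_r$ and $\|\cdot\|_*$. The open ball of $\W$ with center $u_0$ and radius $\sigma$ is $B_\sigma$. Reduced homology is $\tilde H_k$, with $\tilde H_{-1}(Y)=\G$ if $Y=\emptyset$ and $0$ otherwise. The constant $C$ may change from line to line.

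\section{Preliminaries}\label{sec2}

\noindent
We first reduce the problem to bounded reactions and describe the critical groups by strict sublevels. Then we construct the descent scheme. Item $(iii)$ below is a qualitative form of the monotonicity property in \cite[Lemmas 2.3, 2.4]{IMS}.

\begin{lemma}\label{mon}
Let $u,v,u_n\in\W$.
\begin{enumerate}
\item The maps $u\mapsto u^\pm$ are continuous in $\W$, and $\|u^\pm\|\le\|u\|$.
\item If $\langle Au_n-Au,u_n-u\rangle\to0$, then $u_n\to u$.
\item $\langle Au-Av,(u-v)^+\rangle\ge0$, with equality only if $u\le v$.
\item $E(u\vee v)+E(u\wedge v)\le E(u)+E(v)$, and the same holds for $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item $(i)$ is standard, and $(ii)$ holds for the duality map of any uniformly convex space. Set $w=u-v$. For $s<1$ the integrand in $(iii)$ is a positive kernel times
\[\big[(u(x)-u(y))^{p-1}-(v(x)-v(y))^{p-1}\big]\big[w^+(x)-w^+(y)\big].\]
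The first factor has the sign of $w(x)-w(y)$, so the product is positive wherever $w^+(x)\ne w^+(y)$. For $s=1$ the integrand is positive wherever $\nabla w^+\neq0$. This proves $(iii)$.

Apply $(iii)$ to $v-w^-+(t+\eps)w^+$ and $v+tw^+$, divide by $\eps$ and let $\eps\to0^+$. We get
\[\langle A(v-w^-+tw^+),w^+\rangle\ge\langle A(v+tw^+),w^+\rangle.\]
Integration over $t\in[0,1]$ gives $(iv)$ for $E$. The terms containing $F$ are the same on both sides.
\end{proof}

\noindent
The usual \emph{truncation principle} follows. Let $\underline u\le\overline u$ in $\W$ satisfy $J'(\underline u)\le0\le J'(\overline u)$, and replace $f$ by $f(x,(t\wedge\overline u)\vee\underline u)$. Testing with $(u-\overline u)^+$ and $(\underline u-u)^+$, we see that the critical points of the new functional are exactly the solutions of \eqref{dir} in the order interval $[\underline u,\overline u]$. On that interval the two functionals differ by a constant.

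\begin{lemma}\label{apb}
Every solution of \eqref{dir} is bounded. Moreover, let $Au_n=f_n(x,u_n)$, where all $f_n$ satisfy \eqref{gro} with the same constants. If $u_n\to u_0$ in $\W$ and $u_0\in L^\infty(\Omega)$, then $\limsup_n\|u_n\|_\infty\le\|u_0\|_\infty$.
\end{lemma}
\begin{proof}
We use the level set argument of Ladyzhenskaya and Ural'tseva. For a solution $u$ and $k\ge0$ set $v_k=(u-k)^+$ and $y(k)=\|v_k\|_1$, so that $-y'(k)=|\{u>k\}|$ a.e. Testing with $v_k$ gives
\[\|v_k\|_q^p\le C\|v_k\|^p\le C\langle Au,v_k\rangle\le C(1+k)^{q-1}y(k)+C\|v_k\|_q^q.\]
If $\|v_{k_0}\|_q$ is below a constant depending only on the data, the last term can be absorbed for all $k\ge k_0$. Since $y\le\|v_k\|_q(-y')^{1-1/q}$, we obtain
\[y^\theta\le -C(1+k)^{q/p}y',\qquad\theta=\frac{q(p-1)}{p(q-1)}<1.\]
Hence, if $y(k_1)>0$ for some $k_1>k_0$, then
\[y(k_0)^{\frac{q-p}{p(q-1)}}\ge\frac{k_1-k_0}{C(1+k_1)^{q/p}}.\]
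This fails for $k_1=2k_0$ large, because $y(k_0)=o(k_0^{1-q})$. It also fails for $u=u_n$, $k_0=\|u_0\|_\infty$, any fixed $k_1>k_0$ and $n$ large. The same argument applies to $-u$.
\end{proof}

\noindent
From now on $u_0$ is an isolated critical point. We add a constant to each functional so that it vanishes at $u_0$.

\begin{lemma}\label{tru}
The functional $J$ satisfies the Palais--Smale condition on $\overline B_\sigma$ for small $\sigma$. If $M>\|u_0\|_\infty$ and $f$ is replaced by $f(x,[t]_M)$, then $u_0$ remains an isolated critical point, with the same critical groups.
\end{lemma}
\begin{proof}
For $\tau\in[0,1]$ let $J_\tau$ correspond to $f_\tau(x,t)=(1-\tau)f(x,t)+\tau f(x,[t]_M)$, which satisfies \eqref{gro}. By \cite[Theorem 5.2]{CH}, the critical groups at $u_0$ are constant along a family which is continuous in $C^1(\overline B_\sigma)$, provided that each member satisfies the Palais--Smale condition on $\overline B_\sigma$ and has $u_0$ as its only critical point there.

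Continuity is clear. By Lemma \ref{apb}, for small $\sigma$ every critical point of any $J_\tau$ in $\overline B_\sigma$ is bounded by $M$. It therefore solves \eqref{dir} and equals $u_0$.

Now let $u_n\in\overline B_\sigma$ and $J_\tau'(u_n)\to0$. Along a subsequence, $w_n=u_n-u\to0$ weakly and a.e., for some $u\in\overline B_\sigma$. If $s=1$ we may also assume $\nabla w_n\to0$ a.e., by \cite[Theorem 2.1]{BM}, since $Au_n$ is the sum of a sequence bounded in $L^1$ and a null sequence in $\W^*$. Thus $\langle Au_n,u\rangle\to\|u\|^p$. The Brezis--Lieb lemma and $|w_n|\rightharpoonup0$ in $L^q$ now give
\[\|w_n\|^p=\langle Au_n,w_n\rangle+o(1)\le C\|w_n\|_q^q+o(1)\le C\sigma^{q-p}\|w_n\|^p+o(1).\]
So $w_n\to0$ if $\sigma$ is small, independently of $\tau$.
\end{proof}

\begin{lemma}\label{loc}
There is $\sigma_0>0$ with the following property. If $U$ is an open neighborhood of $u_0$ and $U\cap\{J\le0\}\subset B_{\sigma_0}$, then for all small $\sigma$ and all $k\ge0$
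\[C_k(J,u_0)\cong{\rm Im}\big[\tilde H_{k-1}(B_\sigma\cap\{J<0\})\to\tilde H_{k-1}(U\cap\{J<0\})\big].\]
\end{lemma}
\begin{proof}
We begin with a local form of the second deformation lemma. Fix $\sigma_1$ such that on $\overline B_{\sigma_1}$ the functional is Lipschitz, satisfies the Palais--Smale condition and has no other critical point. Then $\|J'\|_*\ge\kappa_a>0$ on $B_{\sigma_1}\setminus B_a$ for each $a>0$. Choose a locally Lipschitz field $V$ on $B_{\sigma_1}\setminus\{u_0\}$ with $\|V\|\le1$ and $\langle J',V\rangle\ge\|J'\|_*/2$. Let $\eta$ be the flow of $-J^+V$, with $\eta(t,u_0)=u_0$.

Since $J^+(u)\le C\|u-u_0\|$, no other trajectory reaches $u_0$ in finite time, and $\eta(t,\cdot)$ is continuous at $u_0$ too. Points with $J\le0$ are fixed. On the other trajectories $J$ stays positive and
\[\frac{d}{dt}J(\eta)\le-\frac12J(\eta)\|J'(\eta)\|_*\le-\frac12\|\eta'\|\,\|J'(\eta)\|_*.\]
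So a trajectory starting in $\{J\le\eps\}$ has length at most $2\eps/\kappa_a$ outside $B_a$. Its diameter is then at most $2a+2\eps/\kappa_a$, for every $a>0$. In particular, for small $\sigma_0$ the trajectories from $B_{\sigma_0}$ stay in $B_{\sigma_1/2}$ and are global. The first inequality shows that $J^+(\eta(t,\cdot))\to0$ uniformly on $B_{\sigma_0}$. By the diameter bound, $\eta(t,\cdot)$ converges uniformly to a continuous map $R:B_{\sigma_0}\to\{J\le0\}$, which fixes the points where $J\le0$.

Write $Z_U=U\cap\{J\le0\}$ and $Z_U^*=Z_U\setminus\{u_0\}$. The homotopy $R(u_0+\theta(u-u_0))$ contracts $Z_U$ in $\{J\le0\}$, and for small $\sigma$ it contracts $Z_{B_\sigma}$ in $Z_U$. By excision we have the exact sequence
\[\tilde H_k(Z_U)\to C_k(J,u_0)\xrightarrow{\ \partial\ }\tilde H_{k-1}(Z^*_U)\to\tilde H_{k-1}(Z_U).\]
By the first contraction, $\partial$ is injective. By the second, its image contains that of $\tilde H_{k-1}(Z^*_{B_\sigma})$. The two images coincide, because $\partial$ factors through $\tilde H_{k-1}(Z^*_{B_\sigma})$.

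Finally, on any compact subset of $Z_U^*$ the maps $u\mapsto u-tV(u)$, for small $t>0$, take values in $U$ and strictly decrease $J$. So $U\cap\{J<0\}\hookrightarrow Z^*_U$ induces isomorphisms in homology, and likewise for $B_\sigma$.
\end{proof}

\noindent
In the rest of this section we assume that $f(x,t)=f(x,[t]_M)$ for some $M>0$. Then $f$ is bounded, and its modulus of continuity
\[\omega(x,\ell)=\sup_{|t-t'|\le\ell}|f(x,t)-f(x,t')|\]
is a bounded Carath\'eodory function with $\omega(x,0)=0$. Set $r=\min\{p,2\}$. We have two compactness properties:
\begin{gather}
J'(u_n)\to0\ \Longrightarrow\ (u_n)\text{ has a convergent subsequence in }\W,\label{ps}\\
\|u_n-u_0\|_r\to0,\ J(u_n)\le0\ \Longrightarrow\ u_n\to u_0\text{ in }\W.\label{kk}
\end{gather}
In \eqref{ps} the sequence is bounded, and Lemma \ref{mon}$(ii)$ applies to a weak limit. In \eqref{kk} we have $\limsup_n\|u_n\|\le\|u_0\|$, and uniform convexity applies as in \cite[Section 3]{IMS}. By \eqref{ps} we can fix $\rho>0$ such that $u_0$ is the only critical point in
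\[D=\{u\in\W:\|u-u_0\|_r\le\rho\}.\]
For $0<\delta\le\rho/2$ we put
\[\NN_\delta=\{u\in\W:J(u)<0,\ \|u-u_0\|_r<\delta\}.\]

Let $(h_n)$ be a bounded sequence in $L^\infty(\Omega)$ with $h_n\to0$ a.e., to be chosen later. Define
\[g_n(x,t)=n\int_t^{t+1/n}f(x,\tau)\,d\tau+h_n(x),\]
and let $J_n$ be the functional with reaction $g_n$. The $J_n$ are uniformly bounded below, and each satisfies \eqref{ps}. Since $|g_n-f|\le\omega(\cdot,1/n)+|h_n|\to0$ in $L^{r'}$, we have $J_n'\to J'$ uniformly on $\W$ and $J_n\to J$ uniformly on $D$. So \eqref{ps} gives
\begin{equation}\label{cv}
\text{for each $\eta>0$ and $n$ large, $|J_n|<\eta$ at all critical points of $J_n$ in $D$.}
\end{equation}

Next we introduce the penalization. Set $\Lambda_n=n(1+2\|f\|_\infty)$ and
\[\pi(t,a)=(t-a)^{r-1}+[t]_{M+1}-[a]_{M+1}.\]
This function has the sign of $t-a$. Because $r\le2$, it satisfies
\begin{equation}\label{pi}
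|t-a|^{r-1}\le|\pi(t,a)|\le C|t-a|^{r-1}.
\end{equation}
The map $g_n(x,\cdot)$ is $\Lambda_n$-Lipschitz, and constant on each of the half-lines $\pm t\ge M+1$. Hence
\begin{equation}\label{inc}
\Lambda_n\pi(t,a)-g_n(x,t)\quad\text{is increasing in $t$ and decreasing in $a$.}
\end{equation}
For $u\in\W$, the functional
\[I_u(v)=J_n(v)+\Lambda_n\int_\Omega\int_{u}^{v}\pi(t,u)\,dt\,dx\]
is therefore strictly convex, besides being coercive and $C^1$. Its minimizer $v=T_nu$ is the unique solution of
\begin{equation}\label{el}
Av+\Lambda_n\pi(v,u)=g_n(x,v).
\end{equation}

\begin{lemma}\label{sch}
The map $T_n:\W\to\W$ has the following properties.
\begin{enumerate}
\item It is continuous, and its fixed points are the critical points of $J_n$.
\item If $u_1\le u_2$, then $T_nu_1\le T_nu_2$. If $g_n(\cdot,u_0)\ge f(\cdot,u_0)$, then $T_nu_0\ge u_0$.
\item If $v=T_nu\neq u$, then $J_n$ decreases strictly along the segment from $u$ to $v$, and
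\[J_n(u)-J_n(v)\ge\frac{\Lambda_n}r\|v-u\|_r^r\ge c_1\|J_n'(v)\|_*\|v-u\|_r,\]
with $c_1>0$ independent of $n$ and of $(h_n)$.
\item For each $u$, a subsequence of $(T_n^ku)_k$ converges to a critical point of $J_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along the segment from $u$ to $v$ the convex function $I_u$ does not increase, while the penalty increases strictly. Moreover, \eqref{pi} and \eqref{el} give
\begin{equation}\label{slo}
\|J_n'(v)\|_*\le C\Lambda_n\|v-u\|_r^{r-1}.
\end{equation}
Together with the lower bound in \eqref{pi}, this proves $(iii)$. As $J_n$ is bounded below, it follows that $\|T_n^{k+1}u-T_n^ku\|_r\to0$. Then \eqref{slo} and \eqref{ps} give $(iv)$.

Let $u_j\to u$, $v_j=T_nu_j$ and $v=T_nu$. The $v_j$ are bounded, since $J_n(v_j)\le J_n(u_j)$. Subtract the equations and test with $v_j-v$. By \eqref{inc},
\[0\le\langle Av_j-Av,v_j-v\rangle\le\Lambda_n\int_\Omega\big(\pi(v,u)-\pi(v,u_j)\big)(v_j-v)\,dx\to0.\]
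So $v_j\to v$. The claim on fixed points follows from \eqref{el}, and $(i)$ is proved.

Let $u_1\le u_2$ and $v_i=T_nu_i$. Subtract the equations and test with $(v_1-v_2)^+$. By \eqref{inc} we get $\langle Av_1-Av_2,(v_1-v_2)^+\rangle\le0$, so $v_1\le v_2$. Finally let $v=T_nu_0$. On $\{v<u_0\}$ we have
\[g_n(x,v)-\Lambda_n\pi(v,u_0)\ge g_n(x,u_0)\ge f(x,u_0),\]
and testing with $(u_0-v)^+$ gives $v\ge u_0$.
\end{proof}

\noindent
We define the \emph{orbit} of $u$ by linear interpolation:
\[\Phi_n(k+\theta,u)=(1-\theta)T_n^ku+\theta T_n^{k+1}u,\qquad k=0,1,\dots,\quad\theta\in[0,1].\]
The map $\Phi_n$ is continuous, each $\Phi_n(t,\cdot)$ preserves the order, and $J_n$ does not increase along orbits.

\begin{lemma}\label{def}
For each $\delta\in(0,\rho/2]$ there are $\eps_\delta,\sigma_\delta>0$, independent of $(h_n)$, as follows. For $u\in B_{\sigma_\delta}$ let $\tau(u)\in[0,\infty]$ be the first time at which $J_n(\Phi_n(t,u))\le-2\eps_\delta$, and set
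\[S_n^\delta=\{u\in B_{\sigma_\delta}:\tau(u)<\infty\},\qquad\Psi_n^\delta(u)=\Phi_n(\tau(u),u).\]
Then, for $n$ large:
\begin{enumerate}
\item $\Psi_n^\delta$ is continuous from $S_n^\delta$ to $\NN_\delta\cap\{J\le-\eps_\delta\}$;
\item if $u\in B_{\sigma_\delta}$ and $\|\Phi_n(t,u)-u_0\|_r\ge\delta$ for some $t$, then $u\in S_n^\delta$.
\end{enumerate}
If $K\subset B_{\sigma_\delta}\cap\{J<0\}$ is compact and $n$ is large depending also on $K$, then:
\begin{enumerate}[resume]
\item all orbits starting in $K$ leave $D$, $K\subset S_n^\delta$, and $\Psi_n^\delta|_K$ is homotopic in $\NN_\delta$ to the inclusion.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{ps} there is $\kappa>0$ such that $\|J'(u)\|_*\ge2\kappa$ whenever $\delta/2\le\|u-u_0\|_r\le\rho$. Set $\eps=\eps_\delta=c_1\kappa\delta/16$. Choose $\sigma_\delta$ so that $|J(u)|<\eps/2$ and $\|u-u_0\|_r\le\delta/2$ on $B_{\sigma_\delta}$. For $n$ large we have $\|J_n'-J'\|_*\le\kappa$ and $|J_n-J|\le\eps/2$ on $D$, and \eqref{cv} holds with $\eta=\eps$. Since $\Lambda_n\to\infty$, by Lemma \ref{sch}$(iii)$ we may also assume that the iterates $z_k=T_n^ku$ of any $u\in B_{\sigma_\delta}$ satisfy $\|z_{k+1}-z_k\|_r\le\delta/8$.

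Suppose that $\|\Phi_n(t,u)-u_0\|_r\ge\delta$. Let $k$ be the first index with $\|z_k-u_0\|_r\ge3\delta/4$, so that $k\le t$. Let $j<k$ be the last index before $k$ with $\|z_j-u_0\|_r\le\delta/2$. Then $\|J_n'(z_i)\|_*\ge\kappa$ for $j<i\le k$, and
\[J_n(u)-J_n(\Phi_n(t,u))\ge c_1\kappa\sum_{i=j+1}^k\|z_i-z_{i-1}\|_r\ge\frac{c_1\kappa\delta}4=4\eps.\]
As $J_n(u)<\eps$, we get $\tau(u)<t$. This proves $(ii)$. It also shows that, up to time $\tau(u)$, the orbit stays at $L^r$-distance less than $\delta$ from $u_0$.

If $u\in S_n^\delta$, then $J_n(\Psi_n^\delta(u))=-2\eps$. So $\Psi_n^\delta(u)$ belongs to $\NN_\delta\cap\{J\le-\eps\}$ and is not critical for $J_n$. By Lemma \ref{sch}$(i)$ and $(iii)$, $J_n(\Phi_n(t,u))+2\eps$ is positive for $t<\tau(u)$ and negative for $t>\tau(u)$. Hence $\tau$ is continuous on $S_n^\delta$, and $(i)$ follows.

For $(iii)$, pick $\eta>0$ with $J\le-3\eta$ on $K$. Take $n$ so large that \eqref{cv} holds and $|J_n-J|\le\eta$ on $D$. Along the orbits from $K$ we have $J_n\le-2\eta$, so by Lemma \ref{sch}$(iv)$ they leave $D$. Thus $K\subset S_n^\delta$, and $\Phi_n(\theta\tau(u),u)$, $\theta\in[0,1]$, is a homotopy in $\NN_\delta$.
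\end{proof}

\section{Proof of the main result}\label{sec3}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ be any small ball centered at $u_0$. By Lemma \ref{loc}, \ref{m2} holds exactly when all small balls $B_\sigma$ meet at least two path components of $U\cap\{J<0\}$. This implies \ref{m1}. If \ref{m2} fails, then for small $\sigma$ the set $B_\sigma\cap\{J<0\}$ is empty or lies in a single component $Y$. The open neighborhood $B_\sigma$, respectively $B_\sigma\cup Y$, is contained in $U$ and shows that \ref{m1} fails. So \ref{m1} and \ref{m2} are equivalent. Clearly \ref{m3} implies \ref{m2}.

It remains to prove that \ref{m2} implies \ref{m3}. By Lemmas \ref{apb} and \ref{tru} we may assume $f(x,t)=f(x,[t]_M)$. By \eqref{kk} we can fix $\delta\in(0,\rho/2]$ such that Lemma \ref{loc} applies to $U=\{\|u-u_0\|_r<\delta\}$. Thus, for all small $\sigma$,
\begin{equation}\label{img}
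C_k(J,u_0)\cong{\rm Im}\big[\tilde H_{k-1}(B_\sigma\cap\{J<0\})\to\tilde H_{k-1}(\NN_\delta)\big].
\end{equation}
We use the cones $P_\pm=\{u\in\W:\pm(u-u_0)\ge0\}$.

\smallskip\noindent
\emph{Step 1. There is $\delta'\in(0,\delta]$ such that every nonempty compact subset of $\NN_{\delta'}\cap P_+$, or of $\NN_{\delta'}\cap P_-$, is contractible in $\NN_\delta$.}

It suffices to treat $P_+$, since we may replace $u_0$ and $f(x,t)$ by $-u_0$ and $-f(x,-t)$. If $\NN_{\delta'}\cap P_+$ is empty for some $\delta'$, there is nothing to prove. Otherwise there are $u_n=u_0+w_n$ with
\[w_n\ge0,\qquad w_n\to0\ \text{ a.e.},\qquad J(u_n)<0.\]
We choose $h_n(x)=\omega(x,w_n(x)+1/n)$. Then
\begin{equation}\label{for}
g_n(x,t)\ge f(x,t')\qquad\text{whenever }t\le t'\le t+w_n(x).
\end{equation}
In particular, by Lemma \ref{sch}$(ii)$, orbits starting in $P_+$ remain there.

We claim that $J_n$ has no critical point in $D\cap P_+$. Suppose that $\overline u$ is one. By \eqref{for}, $J'(\overline u)\ge0$. By the truncation principle, the minimum of $J$ on $[u_0,\overline u]$ is attained at a solution of \eqref{dir}. That interval lies in $D$, so the solution is $u_0$. Hence $J(u_n\wedge\overline u)\ge0$. Next, $z=u_n\vee\overline u$ satisfies $\overline u\le z\le\overline u+w_n$. The convexity of $E$ and \eqref{for} give
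\[J(z)-J(\overline u)\ge\int_\Omega\int_{\overline u}^{z}\big(g_n(x,\overline u)-f(x,t)\big)\,dt\,dx\ge0.\]
By Lemma \ref{mon}$(iv)$,
\[J(u_n)\ge J(u_n\wedge\overline u)+J(z)-J(\overline u)\ge0,\]
a contradiction. The claim is proved.

By the claim and Lemma \ref{sch}$(iv)$, every orbit starting in $P_+$ leaves $D$. So for $n$ large $\Psi_n^\delta$ is defined and continuous on the whole convex set $B_{\sigma_\delta}\cap P_+$, with values in $\NN_\delta$. Using \eqref{kk}, choose $\delta'$ with $\NN_{\delta'}\subset B_{\sigma_\delta}$. Let $K\subset\NN_{\delta'}\cap P_+$ be compact. By Lemma \ref{def}$(iii)$, the inclusion $K\to\NN_\delta$ is homotopic to $\Psi_n^\delta|_K$ for $n$ large. The latter map extends to a convex set, so it is homotopic to a constant.

\smallskip\noindent
We keep this $\delta'$. From now on we take instead
\[h_n(x)=f(x,u_0)-n\int_{u_0}^{u_0+1/n}f(x,\tau)\,d\tau.\]
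Then $J_n'(u_0)=0$, so $T_nu_0=u_0$ and both cones are invariant under $\Phi_n$.

\smallskip\noindent
\emph{Step 2. Let $\gamma\in(0,\rho/2]$, and let $n$ be so large that Lemma \ref{def}$(i)$, $(ii)$ hold for $\gamma$. If $u\in B_{\sigma_\gamma}$ and}
\[\|(\Phi_n(t,u)-u_0)^+\|_r\ge\gamma\qquad\text{\emph{for some $t$,}}\]
\emph{then $u\in S_n^\gamma$, and a path in $\NN_\gamma$ joins $\Psi_n^\gamma(u)$ to $P_+$. The same holds with the negative part and $P_-$.}

The segment from $u$ to $u\vee u_0$ lies in $B_{\sigma_\gamma}$ by Lemma \ref{mon}$(i)$. Each of its points $z$ satisfies $z\ge u$. Hence $\Phi_n(t,z)\ge\Phi_n(t,u)$, and so $\|\Phi_n(t,z)-u_0\|_r\ge\gamma$. Thus the segment lies in $S_n^\gamma$, and its image under $\Psi_n^\gamma$ is the required path. For the negative part we use $u\wedge u_0$.

\smallskip\noindent
\emph{Step 3. We have $C_0(J,u_0)=0$ and $C_1(J,u_0)\cong\G$, and no path in $\NN_{\delta'}$ joins $P_+$ to $P_-$.}

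Let $u\in B_{\sigma_{\delta'}}$ with $J(u)<0$. Apply Lemma \ref{def}$(iii)$ to $K=\{u\}$. For $n$ large, $u$ is joined to $\Psi_n^{\delta'}(u)$ in $\NN_{\delta'}$, and $\|\Phi_n(t,u)-u_0\|_r>\rho\ge2\delta'$ for some $t$. So Step 2 applies with $\gamma=\delta'$ and one of the two signs. Therefore $u$ is joined in $\NN_{\delta'}$ to $P_+$ or to $P_-$.

By Step 1, applied to pairs of points, each of the sets $\NN_{\delta'}\cap P_\pm$ lies in a single path component of $\NN_\delta$. We have just shown that small balls $B_\sigma$ meet no other component. By \ref{m2} and \eqref{img} they meet at least two. So they meet exactly two, and the sets $\NN_{\delta'}\cap P_\pm$ lie in different ones. All the assertions now follow from \eqref{img}.

\smallskip\noindent
\emph{Step 4. We have $C_k(J,u_0)=0$ for $k\ge2$.}

We first estimate the cost of moving a point $v=u_0+w$ to the cones. By Lemma \ref{mon}$(iv)$, the convexity of $E$ and the boundedness of $f$,
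\[E(v+w^-)-E(v)\le E(u_0)-E(u_0-w^-)\le\langle Au_0,w^-\rangle\le C\|w^-\|_r.\]
A symmetric estimate holds for $v-w^+$. Using convexity and the boundedness of $f$ again, we find $L>0$ such that for all $\theta\in[0,1]$
\begin{equation}\label{cut}
J(v+\theta w^-)\le J(v)+L\|w^-\|_r,\qquad J(v-\theta w^+)\le J(v)+L\|w^+\|_r.
\end{equation}
Fix $\gamma\in(0,\delta']$ with $L\gamma<\eps_{\delta'}$, and then $\sigma\le\min\{\sigma_{\delta'},\sigma_\gamma\}$ for which \eqref{img} holds.

Let $K\subset B_\sigma\cap\{J<0\}$ be compact. Take $n$ so large that Lemma \ref{def} holds for $K$ with both radii $\delta'$ and $\gamma$. For $u\in K$ write $w(u)=\Psi_n^{\delta'}(u)-u_0$, and consider the relatively open sets
\[K_+=\{u\in K:\|w(u)^-\|_r<\gamma\},\qquad K_-=\{u\in K:\|w(u)^+\|_r<\gamma\}.\]
They cover $K$. Indeed, if $u$ were in neither, Step 2 would join $\Psi_n^\gamma(u)$ to both cones inside $\NN_\gamma\subset\NN_{\delta'}$, against Step 3.

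Since $J\le-\eps_{\delta'}$ on $\Psi_n^{\delta'}(K)$, by \eqref{cut} the continuous maps
\[\Gamma_\pm(\theta,u)=\Psi_n^{\delta'}(u)\pm\theta\,w(u)^\mp,\qquad(\theta,u)\in[0,1]\times K_\pm,\]
take values in $\{J<0\}$. Also $|\Gamma_\pm(\theta,u)-u_0|\le|w(u)|$, so they take values in $\NN_{\delta'}$. At $\theta=1$ they end in $P_\pm$. By Step 3 again, $K_+\cap K_-=\emptyset$. Thus $K$ is the disjoint union of the compact sets $K_+$ and $K_-$.

The inclusion $K_\pm\to\NN_\delta$ is homotopic to $\Psi_n^{\delta'}|_{K_\pm}$, hence to $\Gamma_\pm(1,\cdot)$, hence by Step 1 to a constant. So $H_j(K)\to H_j(\NN_\delta)$ vanishes for $j\ge1$. Every singular cycle has compact support, and \eqref{img} gives $C_k(J,u_0)=0$ for $k\ge2$. Together with Step 3, this proves \ref{m3}.
\end{proof}

\section{An application}\label{sec4}

\noindent
We now extend the four solutions theorem of \cite{H1,DD} to $\fpl$. In this section $\G=\Z_2$, and all functionals vanish at $0$. For $a>0$ consider the open symmetric cone
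\[O_a=\{u\in\W:\|u\|^p<a\|u\|_p^p\}.\]
Let $Q_a$ be its quotient by $u\sim-u$, and let $\xi\in H^1(Q_a)$ be the class of the double cover $O_a\to Q_a$. The numbers
\[\lambda_k=\inf\{a>0:\xi^{k-1}\ne0\text{ in }H^{k-1}(Q_a)\}\]
are the variational eigenvalues given by the cohomological index, and $\lambda_k\to\infty$ (see \cite{P,ILPS}). On a connected $\Omega$, $\lambda_1$ and $\lambda_2$ are the first two eigenvalues of $\fpl$ (see \cite{CFG,BP}). We assume:
\begin{itemize}
\item[$\bf H$] $f$ is a Carath\'eodory function satisfying \eqref{gro}, and
\begin{enumerate}
\item $\limsup_{|t|\to\infty}pF(x,t)/|t|^p<\lambda_1$, uniformly in $x$;
\item there are $m\ge2$, $a>\lambda_m$ and $t_0>0$ such that, for a.e.\ $x$ and all $|t|\le t_0$,
\[a|t|^p\le f(x,t)t\le\lambda_{m+1}|t|^p.\]
\end{enumerate}
\end{itemize}
Near $0$ this is more restrictive than the hypothesis of the three solutions result \cite[Theorem 4.1]{IMS}, which needs no upper bound. We do not assume that $(\lambda_m,\lambda_{m+1})$ is free of eigenvalues. The example in remark $(d)$ satisfies $\bf H$, with $m$ determined by $\lambda_m<\lambda\le\lambda_{m+1}$.

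\begin{theorem}\label{four}
Let $p>1$, $s\in(0,1]$, let $\Omega$ be bounded, open and connected, and assume $\bf H$. Then \eqref{dir} has a positive solution $u_+$, a negative solution $u_-$, and at least two sign-changing solutions in $[u_-,u_+]$.
\end{theorem}
\begin{proof}
\emph{Step 1: extremal solutions.} This step follows the pattern of \cite{CP,FI}. By $\bf H$ we have $|f(x,t)|\le C|t|^{p-1}$ for bounded $t$. The strong minimum principle \cite{V,DQ} says that a nonzero $u\ge0$ with $Au+Cu^{p-1}\ge0$ is positive a.e.\ in $\Omega$. By Lemma \ref{apb}, it applies to all nonzero solutions $u\ge0$.

By ${\bf H}(i)$ and Fatou's lemma, the functional with reaction $f(x,t^+)$ is coercive and sequentially weakly lower semicontinuous. Its infimum is negative because $a>\lambda_1$. A minimizer $\overline u$ is thus a bounded positive solution.

The solutions in $[0,\overline u]$ form a compact set, in which $0$ is isolated. Indeed, by Lemma \ref{apb} a positive solution $u$ close to $0$ would satisfy $u\le t_0$, hence $Au\ge au^{p-1}$. Picone's inequality \cite{AH,BF} reads
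\[\big\langle Au,|\varphi|^p(u+\eps)^{1-p}\big\rangle\le\|\varphi\|^p\qquad(\varphi\in C_c^\infty(\Omega),\ \eps>0).\]
Letting $\eps\to0$ we would get $a\le\lambda_1$, which is false. So we can choose a nonzero solution $u_+\in[0,\overline u]$ of least $L^1$-norm. The only solutions in $[0,u_+]$ are then $0$ and $u_+$. We obtain $u_-<0$ in the same way.

Let $\hat J$ have the bounded reaction $\hat f(x,t)=f(x,(t\wedge u_+)\vee u_-)$. It is coercive and satisfies \eqref{ps}. Its critical points are the solutions in $[u_-,u_+]$, and all of them except $0,u_+,u_-$ change sign. Suppose, by contradiction, that at most one changes sign. Then all critical points of $\hat J$ are isolated.

\smallskip\noindent
\emph{Step 2: $C_m(\hat J,0)\ne0$.} We adapt the cohomological splitting argument of \cite{P,DLP}. By Lemma \ref{tru} we may replace $\hat J$ by the functional $\tilde J$ with reaction $\hat f(x,[t]_{t_0})$. Its primitive satisfies $0\le p\tilde F(x,t)\le b|t|^p$, where $b=\lambda_{m+1}$. So $\{\tilde J<0\}\subset O_b$. On the other hand,
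\begin{equation}\label{neg}
\text{if $K\subset O_a$ is compact, then $\tilde J<0$ on $tK$ for all small $t>0$.}
\end{equation}
Indeed, let $t_j\to0^+$, and let $v_j\to v\in K$ in $\W$ and a.e. Since $u_-<0<u_+$ a.e., Fatou's lemma gives
\[\liminf_j\frac p{t_j^p}\int_\Omega\tilde F(x,t_jv_j)\,dx\ge a\|v\|_p^p>\|v\|^p.\]

Every cycle in $Q_b$ lies in some $Q_{b'}$ with $b'<b$, so $\xi^m=0$ on $Q_b$. By the Gysin sequence
\[H^{m-1}(O_b)\xrightarrow{\ {\rm tr}\ }H^{m-1}(Q_b)\xrightarrow{\ \cup\,\xi\ }H^m(Q_b),\]
we have $\xi^{m-1}={\rm tr}\,\alpha$ for some $\alpha$. As $\xi^{m-1}\ne0$ on $Q_a$, the restriction of $\alpha$ to $O_a$ is nonzero. Hence some $(m-1)$-cycle $z$ in $O_a$ does not bound in $O_b$, and neither does any dilation $tz$. By \eqref{neg}, for small $t$ the cycle $tz$ lies in $\{\tilde J<0\}$, as close to $0$ as we wish. Lemma \ref{loc} gives $C_m(\tilde J,0)\ne0$.

\smallskip\noindent
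\emph{Step 3: $u_\pm$ are local minimizers of $\hat J$, at negative levels.} The cone $O_a$ contains a bounded nonnegative function. So by \eqref{neg} the functional with reaction $\hat f(x,t^+)$ has a negative minimum. It is attained at a nonzero solution in $[0,u_+]$, that is, at $u_+$. We now argue as in \cite{AT}. By Lemma \ref{mon}$(iv)$, $|\hat f|\le C|t|^{p-1}$ and H\"older's inequality,
\[\hat J(u)\ge\hat J(u^+)+\hat J(-u^-)\ge\hat J(u_+)+\Big(\frac1p-C|\{u<0\}|^{1-p/q}\Big)\|u^-\|^p.\]
Since $|\{u<0\}|\to0$ as $u\to u_+$, the claim follows for $u_+$. The case of $u_-$ is symmetric. Thus $C_k(\hat J,u_\pm)\cong\delta_{k,0}\Z_2$.

\smallskip\noindent
\emph{Step 4: counting.} Write $\hat J^c=\{\hat J\le c\}$. For regular values $c<d$, possibly infinite, let $\beta_k=\dim H_k(\hat J^d,\hat J^c)$. Let $M_k$ be the sum of $\dim C_k$ over the critical points with values in $(c,d)$. The Morse inequalities \cite[Section I.4]{C} state that $\beta_k\le M_k$, with equality if $(c,d)$ contains only one critical value. They also state that $\beta_1-\beta_0\le M_1-M_0$, with equality if $M_k=0$ for all $k\ge2$.

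By Step 2 and Theorem \ref{main}, $C_1(\hat J,0)=0$. On the whole space we have $M_1\ge M_0-1\ge1$. So a sign-changing critical point $v$ exists, and $C_1(\hat J,v)\ne0$. By Theorem \ref{main}, $C_k(\hat J,v)\cong\delta_{k,1}\Z_2$. By our assumption the critical points are exactly $0,u_+,u_-,v$.

Choose $\eps>0$ so that $0$ is the only critical value in $[-\eps,\eps]$. In the exact sequence
\[H_m(\hat J^\eps)\to H_m(\hat J^\eps,\hat J^{-\eps})\to H_{m-1}(\hat J^{-\eps}),\]
the middle group is nonzero by Step 2. The first group is isomorphic to $H_{m+1}(\W,\hat J^\eps)$, which vanishes. Hence $H_{m-1}(\hat J^{-\eps})\ne0$. This forces $m=2$ and $\hat J(v)<-\eps$.

For the set $\hat J^{-\eps}$ we then have $M_0=2$, $M_1=1$, $M_k=0$ for $k\ge2$, and $\beta_1=1$. So $\beta_0=2$, which gives $H_1(\W,\hat J^{-\eps})\ne0$. But the only critical point above the level $-\eps$ is $0$, and $C_1(\hat J,0)=0$. This contradiction completes the proof.
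\end{proof}

\end{document}
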